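\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand\al{\alpha}
\newcommand\la{\lambda}
\newcommand\om{\omega}
\newcommand\eps{\varepsilon}
\newcommand\pol{\mathcal P}
\newcommand\A{\mathcal A}
\newcommand\C{\mathcal C}
\newcommand\M{\mathfrak M}
\newcommand\Z{\mathbb Z}
\newcommand\wt{\operatorname{wt}}
\newcommand\conv{\operatorname{Conv}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}

\title{Quadratic triangulations of root polytopes and weight polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Phi$ be an irreducible crystallographic root system. We prove that the convex hull of $\Phi$ has a triangulation that is at once regular, flag, and unimodular with respect to the root lattice. We prove the same for every weight polytope of $\Phi$ and for every Cayley sum of weight polytopes.
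\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi$ be an irreducible crystallographic root system, with Weyl group $W$, root lattice $Q$, simple system $\Pi$ and highest root $\theta=\sum_{\al\in\Pi}m_\al\al$. Its \emph{root polytope} is $\pol=\conv(\Phi)$. Each facet of $\pol$ is conjugate to a standard parabolic facet $F_\al$, on which the coefficient of $\al\in\Pi$ equals $m_\al$.

Cellini \cite{Cel} triangulates every $F_\al$ by means of the reduced subsets of an abelian ideal, extending the construction of \cite{CM} for the types $\mathrm A$ and $\mathrm C$. Being reduced is a condition on pairs of roots. Each maximal simplex is a basis of the lattice $Q_\al$ generated by $\theta$ and $\Pi\smallsetminus\{\al\}$, which has index $m_\al$ in $Q$. So the cones over these simplices are not all unimodular in the types $\mathrm B_n$ ($n\ge3$), $\mathrm E_7$, $\mathrm E_8$, $\mathrm F_4$ and $\mathrm G_2$.

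In this paper we triangulate the whole of $\pol$, keeping the description by pairs and obtaining unimodularity with respect to $Q$ itself. A triangulation is \emph{flag} if its minimal non-faces have two elements, and \emph{regular} if it is induced by a height function. A regular, flag, unimodular triangulation is called \emph{quadratic}.

\begin{thm}\label{main1}
The root polytope $\pol$ has a quadratic triangulation with respect to $Q$, with vertex set $\Phi\cup\{0\}$. On each facet $F_\al$, it induces a regular flag triangulation whose maximal simplices are $\Z$-bases of $Q_\al$.
\end{thm}

We deduce this from a more general result. For a dominant weight $\la$, the \emph{weight polytope} $\pol_\la=\conv(W\la)$ is a lattice polytope with respect to $\la+Q$, and $\pol=\pol_\theta$. The \emph{Cayley sum} of $\pol_{\la_1},\dots,\pol_{\la_m}$ is the convex hull of the sets $\{\eps_\ell\}\times(\pol_{\la_\ell}-\la_\ell)$, where $\eps_1,\dots,\eps_m$ is the standard basis of $\Z^m$. We take it with respect to $\Z^m\times Q$.

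\begin{thm}\label{main2}
For all nonzero dominant weights $\la_1,\dots,\la_m$, the Cayley sum of $\pol_{\la_1},\dots,\pol_{\la_m}$ has a quadratic triangulation. In particular, every weight polytope has a quadratic triangulation, and its toric ideal has a squarefree quadratic initial ideal.
\end{thm}

For the classical types, unimodular triangulations of root polytopes are studied in \cite{Ard}, and quadratic triangulations of the convex hull of the positive roots and the origin are given in \cite{OH}. Normality, generation by quadrics and the Koszul property are proved for large classes of weight polytopes in \cite{GS,Pay}. In type $\mathrm A$, the hypersimplices have quadratic triangulations \cite[Ch.~14]{Stu}, and all weight polytopes have regular unimodular ones \cite{BL}. A quadratic triangulation of the standard permutahedron was found only recently, by Backman and Santos \cite{BS}. The subdivisions of Coxeter permutahedra in \cite{DSW,KSS} exist in all types and are close in spirit to our Proposition~\ref{good}, but they use only the vertices of the polytope. As far as we know, Theorem~\ref{main1} is new for $\mathrm E_7$ and $\mathrm E_8$, and Theorem~\ref{main2} is new already in type $\mathrm A$.

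For the proof, we lift weights to dimension vectors of graded modules over a preprojective algebra. Two torus actions on Nakajima's quiver varieties select canonical lifts and canonical decompositions, and both are recognized on pairs. This reduces the problem to the fundamental weights, which we treat by induction on the rank. The induction is uniform except for one fundamental weight in each of the types $\mathrm E_8$, $\mathrm F_4$, $\mathrm G_2$. These three are treated together in Section~\ref{sec-exc}, with the help of a short computation that we give in full.

\section{Preliminaries}

\subsection{Basic notation}
Up to the end of Section~\ref{sec-layers}, $\Phi$ may be reducible. We index the simple roots $\al_a$ and the fundamental weights $\om_a$ by the \emph{nodes} $a$ of the Dynkin diagram $\Delta$, numbered as in \cite{Bou}. We write $\mu\le\la$ if $\la-\mu$ is a nonnegative real combination of simple roots. The set $\wt(\la)=\pol_\la\cap(\la+Q)$ consists of the $\mu\in\la+Q$ whose dominant conjugate is $\le\la$.

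We fix an unfolding of $\Phi$. This is a simply laced Dynkin graph $\Gamma$, with vertex set $I$, together with an automorphism $\sigma$ having no edge inside an orbit. The nodes are the $\sigma$-orbits, and $\al_a=\sum_{i\in a}\al_i$, $\om_a=\sum_{i\in a}\om_i$. Thus $\mathrm B_n,\mathrm C_n,\mathrm F_4,\mathrm G_2$ come from $\mathrm A_{2n-1},\mathrm D_{n+1},\mathrm E_6,\mathrm D_4$, and $\sigma=1$ if $\Phi$ is simply laced. We normalize by $(\al_i,\al_i)=2$ for $i\in I$, and write $j\sim i$ for adjacency. \emph{Invariant} means $\sigma$-invariant.

The set $\wt(\la)$ consists of the invariant elements of the corresponding set $\wt_\Gamma(\la)$ for $\Gamma$. The latter is the set of weights of an irreducible representation, so $\wt_\Gamma(\la+\la')\subseteq\wt_\Gamma(\la)+\wt_\Gamma(\la')$. For $L\subseteq\Delta$, an index $L$ marks the objects attached to $L$ and to the subgraph of $\Gamma$ above it.

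\subsection{Quadratic structures}
Let $\A$ be a finite subset of a lattice, contained in an affine hyperplane that misses the origin, and let $G\subseteq\mathbb N\A$. Given a symmetric relation on $\A$, called \emph{compatibility}, a \emph{clique} is a multiset of pairwise compatible elements. The relation and a function $\varphi\colon\A\to\mathbb R$ form a \emph{quadratic structure over $G$} if the following conditions hold.
\begin{itemize}
\item[(Q0)] If $2x\in G$, then $x$ is compatible with itself.
\item[(Q1)] If $x,y$ are incompatible and $x+y\in G$, then $x+y=x'+y'$ for some $x',y'\in\A$ with $\varphi(x')+\varphi(y')<\varphi(x)+\varphi(y)$.
\item[(Q2)] Two cliques that have the same sum in $G$ are equal.
\end{itemize}
We call $\A$ \emph{quadratic} if it has such a structure over $\mathbb N\A$. Since (Q1) is a finite set of inequalities, we may give $\varphi$ as a list $(\varphi_1,\varphi_2,\dots)$, to be compared lexicographically.

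\begin{lem}\label{criterion}
If $\A$ is quadratic, then $\conv(\A)$ has a quadratic triangulation with respect to $\Z\A$, with vertex set $\A$.
\end{lem}

\begin{proof}
By (Q1), a decomposition of an element of $\mathbb N\A$ that minimizes $\varphi$ is a clique, and by (Q2) it is the only clique with that sum. So the $\varphi$-initial ideal of the toric ideal of $\A$ is generated by the products of incompatible pairs. These are squarefree by (Q0). The claim follows from \cite[Thm.~8.3, Cor.~8.9]{Stu}.
\end{proof}

\subsection{Graded modules}\label{sub-modules}
A \emph{module} $N$ is a finite dimensional complex vector space $\bigoplus N_{i,p}$, graded by $I\times\Z$, with maps $B_{ji}\colon N_{i,p}\to N_{j,p-1}$ for $j\sim i$, such that $\sum_{j\sim i}B_{ij}B_{ji}=0$ for all $i$. These are the graded modules over the preprojective algebra of $\Gamma$. We call $p$ the \emph{degree}, and denote by $\Hom_d$ the homomorphisms that raise it by $d$. Let $S_{i,p}$ be the simple modules and $E_{i,p}$ their injective hulls. The module $E_{i,p}$ lives in degrees $\ge p$, and its part of degree $p$ is $S_{i,p}$.

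Let $e_{i,p}$ be the unit vectors indexed by $I\times\Z$, and put $e_{a,p}=\sum_{i\in a}e_{i,p}$ for a node $a$. A \emph{framing} is a finite sum $w$ of unit vectors, and $E(w)=\bigoplus E_{i,p}^{\,w_{i,p}}$. We set
$$\chi(w)=\{(w,\dim N)\mid N\subseteq E(w)\text{ a submodule}\}.$$
If $w$ is invariant, $\chi^\sigma(w)$ is the set of invariant elements of $\chi(w)$. Intersecting a submodule with a direct summand and projecting it to the other shows that $\chi(w+w')=\chi(w)+\chi(w')$.

For arbitrary pairs $x=(w,v)$ and $x'=(w',v')$ of finitely supported vectors, put
\begin{gather*}
\la(x)=\sum w_{i,p}\,\om_i,\qquad \mu(x)=\la(x)-\sum v_{i,p}\,\al_i,\qquad |x|=\sum v_{i,p},\\
u_{i,p}(x)=w_{i,p}-v_{i,p}-v_{i,p-2}+\sum_{j\sim i}v_{j,p-1},\\
T_d(x,x')=\sum_{i,p}\big(v_{i,p}\,u_{i,p+d}(x')+w_{i,p}\,v'_{i,p+d-2}\big).
\end{gather*}
We call $\mu(x)$ the \emph{weight} of $x$, and $x$ a \emph{lift} of $\mu(x)$. Note that $(\mu(x),\al_i)=\sum_pu_{i,p}(x)$. The biadditive forms $T_d$ are, up to conventions, those used by Nakajima for $t$-analogs of $q$-characters \cite{N3}.

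We write $x+\delta$ for $(w,v+\delta)$, and $x[2]$ for $x$ with all degrees raised by $2$. Expanding the definitions gives
\begin{gather}
T_d(x,x')=T_{2-d}(x',x),\qquad \sum_dT_d(x,x')=(\la(x),\la(x'))-(\mu(x),\mu(x')),\label{sym}\\
T_d(x,x'[2])=T_{d-2}(x,x'),\qquad T_d(x[2],x')=T_{d+2}(x,x').\label{shift}
\end{gather}
If $z=(u(x)|_L,\delta)$ is a pair for $L\subseteq\Delta$, we put $x*z=x+\delta$. Then
\begin{equation}\label{levi}
T_d(x*z,\,x'*z')=T_d(x,x')+T^L_d(z,z').
\end{equation}

For modules $N,N'$, the standard complex
$$\bigoplus\Hom(N_{i,p},N'_{i,p+d})\to\bigoplus_{j\sim i}\Hom(N_{i,p},N'_{j,p+d-1})\to\bigoplus\Hom(N_{i,p},N'_{i,p+d-2})$$
has cohomology $\Hom_d(N,N')$, $\Ext^1_d(N,N')$ and $\Hom_{2-d}(N',N)^*$; see \cite[Lemma~1]{CB1}. It is exact as a functor of $N'$. We need three consequences of the definitions and of this fact.

\begin{lem}\label{basic}
Let $N\subseteq E(w)$ and $N'\subseteq E(w')$ give $x=(w,v)$ and $x'=(w',v')$.
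\begin{enumerate}
\item We have $T_d(x,x')\ge\dim\Hom_d(N,E(w')/N')\ge0$. The first inequality is an equality if $\sum w_{i,p}v'_{i,p+d-2}=0$.
\item We have $u_{i,p}(x)=\dim\Hom(S_{i,p},E(w)/N)-\dim\Hom(N,S_{i,p-2})$. Hence $\chi(w)$ contains $x+ce_{i,p}$ for integers $0\le c\le u_{i,p}(x)$, and $x-ce_{i,p-2}$ for integers $0\le c\le -u_{i,p}(x)$.
\item Suppose that $w\ge e_{i,p}+e_{i,p+2}$ and $w'=w-e_{i,p}-e_{i,p+2}+\sum_{j\sim i}e_{j,p+1}$. Then $(w,v'+e_{i,p})\in\chi(w)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\hom$ for $\dim\Hom$. The Euler characteristic of the complex and the injectivity of $E(w')$ give
$$T_d(x,x')=\hom_d(N,E(w')/N')+\big(\hom_{2-d}(N',E(w))-\hom_{2-d}(N',N)\big).$$
Since $\hom_{2-d}(N',E(w))=\sum w_{i,p}v'_{i,p+d-2}$, this proves (1). The same computation for the complex of the pair $(S_{i,p},N)$ gives (2).

For (3), use the exact sequence $0\to S_{i,p}\to E_{i,p}\to\bigoplus_{j\sim i}E_{j,p+1}\to E_{i,p+2}$ given by the arrows and the relations. A submodule of the third term has a preimage in $E_{i,p}$ and an image in $E_{i,p+2}$, and their total dimension vector exceeds its own by $e_{i,p}$. Now apply the additivity of $\chi$.
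\end{proof}

\subsection{Quiver varieties}
For $x=(w,v)$, take graded spaces $F$ and $V$ of dimensions $w$ and $v$. Consider maps $B_{ji}$ on $V$ as above, together with $\iota\colon F_{i,p}\to V_{i,p-2}$ and $\pi\colon V_{i,p}\to F_{i,p}$, such that $\sum_jB_{ij}B_{ji}+\iota\pi=0$ and $\ker\pi$ contains no nonzero $B$-stable subspace. The graded quiver variety $\M^\bullet(x)$ parametrizes these data up to the graded automorphisms of $V$. Omitting the degree $p$, one gets the quiver variety $\M(\la,\mu)$, where $\la=\la(x)$ and $\mu=\mu(x)$. We use the following known facts.
\begin{itemize}
\item[(V1)] Both varieties are smooth, quasi-projective, and connected if nonempty (\cite{N1}, \cite{CB2}, \cite[Thm.~5.5.6]{N2}). We have $\M(\la,\mu)\ne\emptyset$ if and only if $\mu\in\wt_\Gamma(\la)$ \cite[Thm.~10.16]{N1}. We have $\M^\bullet(x)\ne\emptyset$ if and only if $x\in\chi(w)$, the submodules of $E(w)$ giving the points with $\iota=0$ (\cite{Lu}, \cite{ST}).
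\item[(V2)] The variety $\M(\la,\mu)$ is projective over an affine variety whose coordinate ring is generated by the traces of cycles in $B$ and the entries of the maps $\pi B\cdots B\iota$ (\cite{N1}, \cite{Lu}).
\item[(V3)] Let $\gamma_t$ act on $F_{i,p}$ by $t^p$, and let $t\in\mathbb C^*$ act on $\M(\la,\mu)$ by $(B,\iota,\pi)\mapsto(tB,t^2\iota\gamma_t^{-1},\gamma_t\pi)$. The fixed components are the $\M^\bullet(x)$ with $x\in\chi(w)$ of weight $\mu$. Along $\M^\bullet(x)$, the tangent weight $d$ has multiplicity $T_d(x,x)$ \cite[\S4.1]{N2}.
\item[(V4)] Let $w=\sum_sw^s$, and let $t$ act on $\M^\bullet(x)$ through $t^{-s}$ on the $s$-th summand of $F$. The fixed components are the $\prod_s\M^\bullet(x^s)$ with $x^s\in\chi(w^s)$ and $\sum x^s=x$. The tangent space is a sum of blocks of dimension $T_0(x^s,x^{s'})$ and weight $s-s'$ (\cite[\S4]{N2}, \cite{N3}).
\end{itemize}
We also use the theorem of Bia\l ynicki-Birula \cite{BB}. Let $\mathbb C^*$ act on a smooth connected quasi-projective variety. The points whose limit for $t\to0$ lies in a given fixed component form a locally closed set, whose codimension is the number of negative tangent weights along that component. So at most one fixed component has no negative weights, and exactly one if all limits exist.

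\section{Standard decompositions and good lifts}

A \emph{slot} is a framing concentrated in one degree. A sequence of slots $w^1,\dots,w^k$, of degrees $p_1,\dots,p_k$, is \emph{admissible} if $s<s'$ holds in each of the following two cases: $p_{s'}-p_s\ge3$; or $p_{s'}-p_s=2$ and the two slots involve a common vertex of $\Gamma$. Ordering by degree is always admissible. A decomposition $x=\sum x^s$ with $x^s\in\chi(w^s)$ is \emph{standard} if $T_0(x^s,x^{s'})=0$ for all $s<s'$.

\begin{pro}\label{standard}
For an admissible sequence, each $x\in\chi(\sum w^s)$ has exactly one standard decomposition. It is the unique decomposition that maximizes $\sum_ss|x^s|$. If $x$ and the $w^s$ are invariant, so are its terms.
\end{pro}

\begin{proof}
Uniqueness follows from (V1), (V4) and the theorem of Bia\l ynicki-Birula, and it implies the invariance.

Suppose that a decomposition, given by submodules $N^s$, has $T_0(x^s,x^{s'})>0$ for some $s<s'$. By admissibility, $E(w^{s'})$ vanishes at $(i,p_s-2)$ for each vertex $i$ involved in $w^s$. So Lemma~\ref{basic}(1) gives a nonzero map $f\colon N^s\to E(w^{s'})/N^{s'}$. Replacing $N^s$ by $\ker f$, and $N^{s'}$ by the preimage of $\operatorname{im}f$, increases $\sum s|x^s|$. Hence every maximizer is standard.
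\end{proof}

Splitting invariant framings into slots, we obtain
\begin{equation}\label{add}
\chi^\sigma(w+w')=\chi^\sigma(w)+\chi^\sigma(w').
\end{equation}

We call $x\in\chi(w)$ \emph{good} if $T_d(x,x)=0$ for all $d<0$. By Lemma~\ref{basic}(1) and \eqref{sym}, a sum $\sum x_k$ with $x_k\in\chi(w_k)$ is good if and only if
\begin{equation}\label{pairwise}
T_d(x_k,x_l)=0\quad\text{for all $k,l$ and all } d\notin\{0,1,2\}.
\end{equation}
A framing is \emph{narrow} if it is supported in three consecutive degrees.

\begin{pro}\label{good}
Let $w$ be narrow and $\la=\sum w_{i,p}\om_i$. Each $\mu\in\wt_\Gamma(\la)$ has exactly one good lift in $\chi(w)$, which is invariant if $w$ and $\mu$ are. For any positive numbers $c_i$, it is the unique lift of $\mu$ in $\chi(w)$ that minimizes $H=\sum c_i\,p\,v_{i,p}$.
\end{pro}

\begin{proof}
Consider the action in (V3). An entry of $\pi B^l\iota$ from degree $p'$ to degree $p$ has weight $l+2+p-p'\ge0$, and the traces of cycles have positive weight. By (V2), all limits for $t\to0$ exist. Hence there is exactly one good lift $x$, and the invariance follows.

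Since $\chi(kw)$ is the $k$-fold sum of $\chi(w)$, minimizing $H(y)/k$ over all $k\ge1$ and all lifts $y\in\chi(kw)$ of $k\mu$ is a linear program over a rational polytope. So the minimum is attained. Let $y$ attain it, and let $N\subseteq E(kw)$ give $y$.

Suppose that $T_d(y,y)>0$ for some $d<0$. As $w$ is narrow, Lemma~\ref{basic}(1) gives a nonzero $f\in\Hom_d(N,E(kw)/N)$. The direct sum of $\ker f$ and the preimage of $\operatorname{im}f$ is a lift of $2k\mu$ on which $H$ is smaller than $2H(y)$, a contradiction. So $y$ is good, and $y=kx$ by uniqueness.
\end{proof}

\section{Cayley configurations and layers}\label{sec-layers}

We call a node $a$ \emph{quadratic} if $\chi^\sigma(e_{a,0})$ is quadratic. We call it \emph{weakly quadratic} if $\chi^\sigma(e_{a,0})$ has a quadratic structure over the set of good sums. By shifting degrees, the same then holds for every $\chi^\sigma(e_{a,p})$.

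\subsection{Cayley configurations}\label{sub-cayley}
For a finite family $(w_\ell)$ of invariant framings, let
$$\C((w_\ell))=\{(\eps_\ell,x)\mid x\in\chi^\sigma(w_\ell)\}.$$
We call $\ell$ the \emph{label} of $(\eps_\ell,x)$. A sum of such elements is good if the sum of their second entries is good.

Assume that all nodes are weakly quadratic. Write each $w_\ell$ as a sum of slots of the form $e_{a,p}$, and number all the slots of all the labels in one admissible sequence. The terms $x^s$ of the standard decomposition of $x\in\chi^\sigma(w_\ell)$ are its \emph{components}. For each slot choose an injective real function $\rho$ on $\chi^\sigma(w^s)$ such that $|x|<|y|$ implies $\rho(x)<\rho(y)$. Declare two elements $x,y$ compatible if:
\begin{itemize}
\item[(C1)] $T_0(c,c')=0$ whenever $c$ is a component of one of them, $c'$ is a component of the other, and the slot of $c$ precedes that of $c'$;
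\item[(C2)] in case they have the same label, $x^s$ and $y^s$ are compatible for all $s$, and the differences $\rho(x^s)-\rho(y^s)$ are all $\ge0$ or all $\le0$.
\end{itemize}
The last condition is that of the staircase triangulation of a product.

\begin{pro}\label{cayley}
This relation belongs to a quadratic structure on $\C((w_\ell))$ over the good sums. If all nodes are quadratic, it belongs to a quadratic structure over all sums.
\end{pro}

\begin{proof}
If a sum is good, so are the totals of its components in each slot. Hence one argument proves both claims. Condition (Q0) is clear. Let
$$\varphi(x)=\Big(-\sum_ss|x^s|,\ \ \sum_s\varphi(x^s),\ \ -\sum_{s<s'}\rho(x^s)\rho(x^{s'})\Big).$$

Suppose that $x,y$ violate (C1). Then their slot totals form a nonstandard decomposition of $x+y$. Take the standard one instead, split the doubled slots by \eqref{add}, and regroup the terms into two elements with the original labels. Since $T_0\ge0$, these terms are the components of the new elements. The first entry of $\varphi$ drops by Proposition~\ref{standard}.

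Suppose that (C1) holds and (C2) fails. Any new splitting of the slot totals again gives components, and preserves the first entry. If $x^s,y^s$ are incompatible for some $s$, we lower the second entry by (Q1) in that slot. Otherwise we give the $\rho$-larger component of each slot to the same element, which preserves the second entry and lowers the third. This proves (Q1).

The sum of a clique determines the number of members with each label. By (C1) the slot totals form a standard decomposition, so they are determined too. By (Q2) for the slots, so is the multiset of components in each slot. Finally, (C2) determines how they are grouped into members.
\end{proof}

\subsection{Layers}
Fix a node $b$ and let $L=\Delta\smallsetminus\{b\}$. The \emph{row} of a submodule $N\subseteq E(w)$ is the family of subspaces $N_{i,p}$ with $i\in b$. The submodules with the same row as $N$ form an interval $[N^-,N^+]$, where $N^-$ is generated by the row.

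\begin{lem}\label{layer}
Let $x^-=(w,\dim N^-)$ and $m=u(x^-)|_L$. Then $m\ge0$ and $N^+/N^-\cong E_L(m)$. Hence the submodules with the same row as $N$ give exactly the elements $x^-*z$ with $z\in\chi_L(m)$.
\end{lem}

\begin{proof}
Let $S=S_{i,p}$ with $i\notin b$. We have $\Hom(S,E(w)/N^+)=0$, hence $\Ext^1(S,N^+)=0$. Also $\Hom(N^-,S_{i,p-2})=0$. The long exact sequence of the complex in \S\ref{sub-modules} now gives $\Ext^1(S,N^+/N^-)=0$. For modules supported on $L$, that complex is the same for $L$ and for $\Delta$. So $N^+/N^-$ is an injective module for $L$. Its socle has dimension $\dim\Hom(S,E(w)/N^-)$ at $(i,p)$, which is $u_{i,p}(x^-)$ by Lemma~\ref{basic}(2).
\end{proof}

\subsection{Ordinary nodes}\label{sub-ordinary}
Let $a$ be a node. The module $E(e_{a,0})$ lives on the irreducible component of $a$, so we assume that $\Phi$ is irreducible. Let $d_p\in Q$ be the dimension vector of its part of degree $p$. Let $A$ be the adjacency matrix of $\Gamma$, and $h$ its Coxeter number. By the formula for the Hilbert series of the preprojective algebra \cite{MOV},
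$$d_{-1}=0,\qquad d_0=\al_a,\qquad d_{p+1}=Ad_p-d_{p-1}\quad(0\le p\le h-2),$$
and $d_p=0$ exactly for $p<0$ and $p\ge h-1$. The vector $d_p$ is supported on the nodes whose distance from $a$ has the parity of $p$. Applying the simple reflections of one parity takes $d_{p-1}+d_p$ to $d_p+d_{p+1}$. So all the entries of the $d_p$ are coefficients of roots.

If $\Phi$ is not of type $\mathrm E_8$, $\mathrm F_4$ or $\mathrm G_2$, choose a node $b$ with coefficient $1$ in $\theta$. In those three types, choose $b$ so that $\theta=\om_b$; then $\theta$ is the only root whose coefficient at $b$ exceeds $1$. In either case all the $d_p$ have entry $\le1$ at $b$, unless $d_{p-1}+d_p=\theta$ for some $p$. Running the recursion backwards from $\theta$ then determines $a$ and $p$. The computation is displayed in \S\ref{sub-data}, and gives $a=4$ in $\mathrm E_8$ and $a=2$ in $\mathrm F_4$ and $\mathrm G_2$. We call these three nodes \emph{exceptional}, and all others \emph{ordinary}. A proper subdiagram of a connected diagram has only ordinary nodes.

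\begin{pro}\label{ordinary}
Every ordinary node is quadratic.
\end{pro}

\begin{proof}
We use induction on the rank. Let $w=e_{a,0}$ and take $b$ as above. The row of a submodule of $E(w)$ is determined by its \emph{pattern} $Z$, the set of $(i,p)$ with $i\in b$ at which the submodule is nonzero. Lemma~\ref{layer} attaches to $Z$ an element $x_Z$ and a framing $m_Z$, which are invariant if $Z$ is. It identifies $\chi^\sigma(w)$, as a set, with $\C=\C_L((m_Z))$, where $Z$ runs over the invariant patterns. By induction and Proposition~\ref{cayley}, $\C$ is quadratic, with some function $\varphi_\C$. (If $L=\emptyset$, there are no slots.)

As in Hibi's straightening law \cite{Hi}, declare two elements compatible if their patterns are nested and they are compatible in $\C$. Let $\varphi=(-|Z|^2,\varphi_\C)$. Condition (Q0) is clear.

If $N,N'$ have non-nested patterns $Z,Z'$, then $N\cap N'$ and $N+N'$ have patterns $Z\cap Z'$ and $Z\cup Z'$, and the same total dimension vector. By \eqref{add} for $L$, this total is also a sum of two invariant elements with those patterns. The first entry of $\varphi$ drops. For nested patterns, (Q1) follows from (Q1) for $\C$.

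A chain of $k$ sets is determined by $k$ and the sum of its indicator vectors. So the sum of a clique determines its patterns, and (Q2) follows from (Q2) for $\C$.
\end{proof}

\section{The exceptional nodes}\label{sec-exc}

In this section we prove the following result.

\begin{pro}\label{exceptional}
Every exceptional node is weakly quadratic.
\end{pro}

Let $a$ be exceptional, and put $w=e_{a,0}$, $\om=\om_a$ and $n=|a|$. The root $\al_a$ is long, so long roots have squared length $2n$. Take $b$ with $\theta=\om_b$, and $L=\Delta\smallsetminus\{b\}$. The roots of $L$ span $\theta^\perp$, and we denote their fundamental weights by $\varpi_c\in\theta^\perp$. The \emph{level} of a weight $\mu$ is $(\mu,\theta^\vee)$. The level of $(w,v)\in\chi^\sigma(w)$ is thus $(\om,\theta^\vee)-\sum_pv_{i,p}$, for any $i\in b$. We write $\mu^+$ for the $L$-dominant $W_L$-conjugate of the projection of $\mu$ on $\theta^\perp$.

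\subsection{The data}\label{sub-data}
Let $R$ be the set of nodes with odd coefficient in $\theta$, and $R_0$ the set of those whose simple root is long. The nodes of $R$ lie in $L$ and are pairwise nonadjacent. We use the following notation.
$$
\begin{array}{c|cccccccc}
 & a & b & p_0 & \tau & R & R_0 & \nu & \eta\\ \hline
\mathrm E_8 & 4 & 8 & 14 & 5 & \{2,5,7\} & R & \varpi_2+\varpi_5+\varpi_7 & 0\\
\mathrm F_4 & 2 & 1 & 5 & 2 & \{2\} & R & \varpi_2+2\varpi_4 & \al_4\\
\mathrm G_2 & 2 & 2 & 2 & 1 & \{1\} & \emptyset & 3\varpi_1 & 0
\end{array}
$$
Let $f_{\tau-1}=0$, let $f_\tau$ be the vector of coefficients of $\nu$, and let $f_{p+1}=A_Lf_p-f_{p-1}$. We list $d_p$ and $f_p$ by their entries at the nodes of the relevant parity, in increasing order of the nodes.

For $\mathrm E_8$ the even nodes are $1,4,6,8$ and the odd ones are $2,3,5,7$:
\begin{align*}
d_0,\dots,d_{14}:\quad&0100,\ 1110,\ 1210,\ 1221,\ 1321,\ 2232,\ 1431,\ 2342,\\
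&2531,\ 3442,\ 2631,\ 3452,\ 2641,\ 3453,\ 2642;\\
f_5,\dots,f_{14}:\quad&1011,\ 022,\ 1231,\ 242,\ 3431,\ 262,\ 3451,\ 264,\ 3453,\ 264.
\end{align*}
For $\mathrm F_4$ the even nodes are $2,4$ and the odd ones are $1,3$:
$$d_0,\dots,d_5:\ \ 10,\ 12,\ 22,\ 14,\ 32,\ 24;\qquad\quad f_2,\dots,f_5:\ \ 12,\ 4,\ 32,\ 4.$$
For $\mathrm G_2$ we have $d_0,d_1,d_2=1,3,2$ and $f_1,f_2=3,0$. In all cases
\begin{equation}\label{df}
d_{p_0-1}+d_{p_0}=\theta,\qquad d_{p_0+1}=d_{p_0-1}=f_{p_0-1},\qquad d_{p_0}|_L=f_{p_0}=f_{p_0-2}.
\end{equation}
The entry of $d_p$ at $b$ is $2$ for $p=p_0$, and at most $1$ otherwise.

Put $\nu_\circ=\nu-\frac12\sum_{r\in R}\al_r$, and $\nu_{[r]}=\nu_\circ+\al_r-\eta$ for $r\in R_0$. These weights are $L$-dominant:
$$
\begin{array}{ll}
\mathrm E_8:&\nu_\circ=\varpi_4+\varpi_6,\quad\nu_{[2]}=2\varpi_2+\varpi_6,\quad\nu_{[5]}=2\varpi_5,\quad\nu_{[7]}=\varpi_4+2\varpi_7;\\
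\mathrm F_4:&\nu_\circ=\varpi_3+2\varpi_4,\quad\nu_{[2]}=2\varpi_2;\\
\mathrm G_2:&\nu_\circ=2\varpi_1.
\end{array}
$$

\subsection{The layers of the good elements}
We call $x\in\chi^\sigma(w)$ \emph{extremal} if $\mu(x)\in W\om$. By \eqref{sym}, any lift $x$ of a vertex of a weight polytope has $T_d(x,x)=0$ for all $d$. So it is good, and a vertex has only one lift for a narrow framing.

\begin{lem}\label{extremal}
Let $x,x'$ be extremal.
\begin{enumerate}
\item For every $y\in\chi^\sigma(w)$, the integer $T_d(x,y)$ is divisible by $n$.
\item If $\mu(x)-\mu(x')$ is a long root and $x'$ has lower level than $x$, then $T_d(x',x)=n\delta_{d,0}$.
\item If $\mu(x)$ is $L$-dominant, then $m=u(x)|_L\ge0$ and $x*\chi_L(m)\subseteq\chi(w)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mu(x)=g\om$ with $g\in W$, and write $x=\sum_{i\in a}x_i$ with $x_i\in\chi(e_{i,0})$. Then $x_i$ is the unique lift of $g\om_i$, so $\sigma$ permutes the $x_i$ transitively. This gives (1).

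In (2), $\sum_dT_d(x',x)=n$ by \eqref{sym}. As $x'$ has lower level, $x'_i\not\le x_i$ for some $i$, and hence for all $i$. The corresponding map $N'_i\to E_{i,0}/N_i$ is nonzero, so $T_0(x'_i,x_i)\ge1$. This proves (2).

In (3), the element $x^-$ of Lemma~\ref{layer} has weight $\mu(x)+\beta$, with $\beta$ a sum of simple roots above $L$. If $\beta\ne0$, this weight is longer than $\om$, which is impossible. So $x=x^-$.
\end{proof}

Let $y_p$ be the element given by the part of $E(w)$ of degree $\le p$. The vector $u(y_p)$ is $d_{p+1}$ in degree $p+1$ and $-d_p$ in degree $p+2$. So each $y_p$ arises from the previous one by simple reflections, and is extremal. The $y_p$ attain every nonzero level $t$ of $\pol_\om$, and $y_{p_0-1}$, $y_{p_0}$ have levels $1$, $-1$.

For $t\ne0$, choose $y_p$ of level $t$ and let $x_t=y_p^-$, as in Lemma~\ref{layer}. Its weight is $L$-dominant and at least as long as that of $y_p$, so $x_t$ is extremal. Put $m_t=u(x_t)|_L$, and write $\mu(x_t)=\nu_t+t\theta/2$. We abbreviate the indices $\pm1$ to $\pm$.

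The $W_L$-orbits in $W\om$ correspond to the $W_{\Delta\smallsetminus\{a\}}$-orbits of long roots, by $g\om\leftrightarrow g^{-1}\theta$. The level corresponds to the coefficient of $\al_a$. Long roots with the same nonzero coefficient of $\al_a$ are conjugate under $W_{\Delta\smallsetminus\{a\}}$ \cite[Lemma~1]{ABS}. So $x_t$ is the only extremal element of level $t\neq0$ with $L$-dominant weight. At level $0$ there is one orbit for each component of $\Delta\smallsetminus\{a\}$ containing long roots, that is, $|R_0|$ orbits.

We now compute $m_\pm$. By \eqref{df}, $u(y_{p_0-1})|_L$ is $f_q$ in degree $q$ and $-f_{q-1}$ in degree $q+1$, with $q=p_0$. By Lemma~\ref{basic}(2) we may subtract $f_{q-1}$ in degree $q-1$. This acts on the weight by reflections of $W_L$, and gives the same shape with $q-1$ in place of $q$. We stop at $q=\tau$. The vector $u(y_{p_0})|_L$ is the shape for $q=p_0-1$, shifted by two degrees. Therefore
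$$m_+\text{ is }f_\tau\text{ in degree }\tau,\qquad m_-\text{ is }f_\tau\text{ in degree }\tau+2,\qquad\nu_+=\nu_-=\nu.$$

For $r\in R_0$, the vector $\beta=\nu\pm\theta/2-\nu_{[r]}$ lies in $Q$, and satisfies $(\beta,\beta)=2n$ and $(\nu\pm\theta/2,\beta)=n$. So $\beta$ is a long root, and $\nu_{[r]}=s_\beta(\nu\pm\theta/2)$ is a vertex. The $\nu_{[r]}$ thus represent the orbits of vertices at level $0$. Let $x_{[r]}$ be the lift of $\nu_{[r]}$, and $m_{[r]}=u(x_{[r]})|_L$. Finally, put
$$x_\circ=\tfrac12\Big(x_++x_-+\sum_{r\in R}e_{r,\tau}\Big),\qquad m_\circ=u(x_\circ)|_L.$$
The weight of $x_\circ$ is $\nu_\circ\in\om+Q$. In the three types, $m_\circ$ is respectively
$$e_{4,\tau+1}+e_{6,\tau+1},\qquad e_{4,\tau}+e_{3,\tau+1}+e_{4,\tau+2},\qquad e_{1,\tau}+e_{1,\tau+2}.$$
Our \emph{labels} $\ell$ are the nonzero levels $t$, the symbol $\circ$, and the symbols $[r]$ for $r\in R_0$.

\begin{lem}\label{layers}
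\begin{enumerate}
\item If $\ell,\ell'\in\{+,-,\circ\}$, then $T_d(x_\ell,x_{\ell'})=0$ for $d<0$.
\item For any label $\ell$ and any good $z\in\chi^\sigma_L(m_\ell)$, the pair $x_\ell*z$ is a good element of $\chi^\sigma(w)$.
\item The framing $m_{[r]}$ is narrow, and its part at the node $r$ is $e_{r,\tau}+e_{r,\tau+2}$. The elements $x_{[r]}$ and $x_\circ$ agree at the node $b$.
\item Let $x\in\chi^\sigma(w)$ be good, of weight $\mu$ and level $t$. If $t\ne0$, set $\ell=t$. If $t=0$ and $\mu^+\le\nu_\circ$, set $\ell=\circ$. Otherwise there is a unique $r\in R_0$ with $\mu^+\le\nu_{[r]}$; then $\al_r$ does not occur in $\nu_{[r]}-\mu^+$, and we set $\ell=[r]$. In all cases $x=x_\ell*z$ with $z\in\chi^\sigma_L(m_\ell)$ good.
\end{enumerate}
\end{lem}

\begin{proof}
The following is immediate from \eqref{levi} and the definition of $T_d$.
\begin{itemize}
\item[$(*)$] Let $\delta,\delta'$ be supported in degree $\tau$, on nodes at which $u(x)$ and $u(x')$ vanish outside the degrees $\tau,\tau+1,\tau+2$. Then $T_d(x+\delta,x'+\delta')=T_d(x,x')$ for $d<0$.
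\end{itemize}

(1) For the labels $\pm$, use Lemma~\ref{extremal}(2) and \eqref{sym}. The other cases follow by biadditivity and $(*)$.

(2) For $\ell\ne\circ$, use Lemma~\ref{extremal}(3) and \eqref{levi}. For $\ell=\circ$, apply Lemma~\ref{basic}(3) for $L$ at each vertex above $R$. This gives $2(x_\circ*z)\in(x_++x_-)*\chi_L(m_++m_-)\subseteq\chi(2w)$. This element is good by (1) and \eqref{levi}. Its weight is $2\mu$ for some $\mu\in\wt(\om)$, so it is twice the good lift of $\mu$.

(3) Let $y=x_{[r]}$. We have $u(y)|_L\ge0$, and its entries at a vertex above $r'\in R$ add up to $2\delta_{r,r'}$. By Lemma~\ref{extremal}(2), \eqref{sym} and the definition of $x_\circ$,
$$2\,T_d(y,x_\circ)=n\big(\delta_{d,0}+\delta_{d,2}+u_{i,\tau+2-d}(y)\big)\qquad(i\in r).$$
The left side is divisible by $2n$, by Lemma~\ref{extremal}(1). So the part of $u(y)$ at $r$ is $e_{r,\tau}+e_{r,\tau+2}$. By Lemma~\ref{basic}(2) and $(*)$, $y+e_{r,\tau}$ is the good lift of $\nu_\circ-\eta$. In type $\mathrm E_8$ this lift is $x_\circ$. In type $\mathrm F_4$ it is $x_\circ+e_{4,\tau}$, by the same two facts. The claims follow.

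(4) The edges of $\pol_\om$ are conjugate to $[\om,\om-\al_a]$. So an edge crosses an integer level in its interior only if it is parallel to $\theta$, and then it joins the levels $1$ and $-1$.

For $t\ne0$, the slice of $\pol_\om$ at level $t$ is therefore the convex hull of $W_L\mu(x_t)$. So $\mu$ has some lift in $x_t*\chi_L(m_t)$. The row of that lift is the part of the row of $E(w)$ up to some degree. Among the lifts of $\mu$, exactly those with this row minimize $\sum_{i\in b}\sum_pp\,v_{i,p}$. By Proposition~\ref{good}, with $c_i=1$ for $i\in b$ and $c_i\to0$ for $i\notin b$, the good lift has this row too. Lemma~\ref{layer} and \eqref{levi} give the claim.

The slice at level $0$ is the convex hull of the $W_L$-orbits of $\nu$ and of the $\nu_{[r]}$. Hence, for some nonnegative $\xi,\xi_r$ with sum $1$,
$$\mu^+-\nu_\circ\ \le\ \frac\xi2\sum_{r\in R}\al_r+\sum_{r\in R_0}\xi_r(\al_r-\eta).$$
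The left side has integer coefficients. If one of them is positive, it is the coefficient of some $\al_r$ with $\xi_r=1$, and it equals $1$. This proves the assertions on $r$. Since $m_\circ$ and $m_{[r]}$ are narrow, $\mu$ has a good lift $z\in\chi^\sigma_L(m_\ell)$. By (2) and uniqueness, $x=x_\ell*z$.
\end{proof}

\subsection{Tight multisets}
By Lemma~\ref{layers}(4), we may view each good element of $\chi^\sigma(w)$ as an element $(\eps_\ell,z)$ of $\C=\C_L((m_\ell))$. By \eqref{levi}, if a sum of such elements is good, then the corresponding sum in $\C$ is good. All the nodes of $L$ are quadratic, so Proposition~\ref{cayley} makes $\C$ quadratic for any admissible numbering of the slots.

For $r\in R$, let the \emph{block} $\mathcal B_r$ consist of the slots at the node $r$ that belong to the labels $+$, $-$ and, if $r\in R_0$, $[r]$. They have degree $\tau$ or $\tau+2$. We number the slots by degree, except that the slots in the blocks are treated as having degree $\tau+1$. We keep each block consecutive, with its slots of degree $\tau$ first. This numbering is admissible, since degrees are altered by at most $1$ and each block is correctly ordered. When comparing components in $\mathcal B_r$, we shift those of degree $\tau+2$ down by two degrees.

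Consider a multiset of good elements $x_{\ell_k}*z_k$. Put $\Lambda=\sum\nu_{\ell_k}$ and $\mu=\sum\mu(z_k)$. Then $\Lambda-\mu^+$ is a sum of simple roots. For $r\in R$, call the multiset \emph{$r$-tight} if $\al_r$ does not occur in this sum. By Lemma~\ref{layers}(4), an element with label $[r]$ is $r$-tight.

\begin{lem}\label{tight}
Consider a multiset with good sum that is a clique of $\C$, and its components in $\mathcal B_r$.
\begin{enumerate}
\item Each component in a slot of degree $\tau+2$ is, after the shift, entrywise at most each component in a slot of degree $\tau$.
\item If the multiset is $r$-tight, all these components are equal, with weight in $W_L\varpi_r$.
\item Conversely, if they are all equal with weight in $W_L\varpi_r$, and both degrees occur, then the multiset is $r$-tight.
\end{enumerate}
\end{lem}

\begin{proof}
All forms in this proof refer to $L$.

(1) Let the components be $c'[2]$ and $c$, with $c,c'\in\chi_L(e_{r,\tau})$. By \eqref{sym}, \eqref{shift} and \eqref{pairwise}, $T_0(c',c)=T_4(c,c'[2])=0$. By Lemma~\ref{basic}(1), the submodule giving $c'$ is contained in the one giving $c$.

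(2) Choose $g\in W_L$ with $\mu=g\mu^+$. Tightness says that $(g\varpi_r,\mu)=(\varpi_r,\Lambda)$. Each component $c$ satisfies $(g\varpi_r,\mu(c))\le(\varpi_r,\la(c))$, so equality holds for all of them. At the node $r$ this forces $\mu(c)=g\varpi_r$, and this weight has only one lift.

(3) Let $c$ be the common value, of weight $g\varpi_r$, so that both $c$ and $c[2]$ are components. Let $c'$ be a component in a slot outside $\mathcal B_r$. By \eqref{pairwise} for $c$ and for $c[2]$, the number $T_d(c,c')$ vanishes unless $d\in\{0,1,2\}\cap\{2,3,4\}$. Moreover,
$$T_2(c,c')=T_0(c',c)=T_0(c[2],c').$$
The slot of $c'$ lies before or after the whole block. In both cases this number is $0$, by standardness and (C1). So \eqref{sym} gives $(g\varpi_r,\mu(c'))=(\varpi_r,\la(c'))$. The same equality holds for the components in $\mathcal B_r$. Summing, $(\varpi_r,g^{-1}\mu)=(\varpi_r,\Lambda)$, and the claim follows from $g^{-1}\mu\le\mu^+\le\Lambda$.
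\end{proof}

\subsection{Proof of Proposition~\ref{exceptional}}
Only good elements occur in good sums, so we disregard the others. Call a pair of good elements \emph{forbidden} if it is as in the first two columns of the following table.
$$
\begin{array}{l|l|l}
\text{labels}&\text{condition}&\text{new labels}\\ \hline
[r],\ \circ&\text{none}&+,\ -\\
{[r]},\ [r']\quad(r\ne r')&\text{none}&+,\ -\\
{[r]},\ [r]&\text{not $r$-tight}&+,\ -\\
{[r]},\ \pm&\text{not $r$-tight}&\circ,\ \pm\\
+,\ -&\text{not $r$-tight for any }r\in R&\circ,\ \circ
\end{array}
$$
Declare two elements compatible if they are compatible in $\C$ and do not form a forbidden pair. Let $\varphi=(\psi,\varphi_\C)$, where $\psi$ is $3$ on the labels $[r]$, $1$ on the labels $\pm$, and $0$ on the others. Condition (Q0) holds because an element with label $[r]$ is $r$-tight.

\smallskip\noindent\emph{Proof of} (Q1). Let $x+y$ be good. Suppose that the pair is forbidden, and let $\ell,\ell'$ be the new labels given by the table. They have the same total level as the old ones. From $2\nu=2\nu_\circ+\sum_{r\in R}\al_r$ and $\nu_{[r]}=\nu_\circ+\al_r-\eta$, we get $\mu^+\le\nu_\ell+\nu_{\ell'}$ in each line.

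The framing $m_\ell+m_{\ell'}$ is narrow. So $\mu$ has a good lift in $\chi_L^\sigma(m_\ell+m_{\ell'})$, which splits as $z+z'$ by \eqref{add}. By Lemma~\ref{layers} and \eqref{levi}, the elements $x_\ell*z$ and $x_{\ell'}*z'$ lie in $\chi^\sigma(w)$, have labels $\ell$ and $\ell'$, and have a good sum. This sum has the same weight as $x+y$, so it equals $x+y$ by Proposition~\ref{good}. In each line of the table, $\psi$ drops.

If $x,y$ are incompatible in $\C$, apply (Q1) there. The new elements of $\C$ are good, so they give elements of $\chi^\sigma(w)$ by Lemma~\ref{layers}(2). Either the labels are unchanged and $\varphi_\C$ drops, or some label $[r]$ becomes $\circ$ and $\psi$ drops.

\smallskip\noindent\emph{Proof of} (Q2). Consider a clique with good sum, having $k_\ell$ members with label $\ell$. By (Q2) for $\C$, it suffices to show that the sum determines the $k_\ell$.

The entries of the sum at the node $b$, in the degrees $p\ne p_0$, count the members of level $\le t$, for $t\ge1$ and for $t\le-2$. So the sum determines the $k_t$ with $|t|\ge2$, and the number $K$ of the remaining members. The total level then determines $D=k_+-k_-$. Put $\kappa=(k_++k_-)/2$ and $\Lambda_0=K\nu_\circ+\sum_{|t|\ge2}k_t\nu_t$. Then
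$$\Lambda=\Lambda_0+\kappa\sum_{r\in R}\al_r+\sum_{r\in R_0}k_{[r]}(\al_r-\eta).$$
For $r\in R$, the coefficient $\gamma_r$ of $\al_r$ in $\mu^+-\Lambda_0$ is determined by the sum. We have $\gamma_r\le\kappa+k_{[r]}$, with equality if and only if the clique is $r$-tight. (Here $k_{[r]}=0$ if $r\notin R_0$.)

\smallskip\noindent\emph{Case 1: some member has label $[r]$.} Then no other label of level $0$ occurs, so $K=2\kappa+k_{[r]}$. This member is $r$-tight, and forms an $r$-tight pair with every member that has a component in $\mathcal B_r$. By Lemma~\ref{tight}(2) and (3), the clique is $r$-tight. Hence $\gamma_r=\kappa+k_{[r]}>K/2$, while $\gamma_{r'}\le\kappa<K/2$ for $r'\ne r$. In particular $\kappa=K-\gamma_r$.

\smallskip\noindent\emph{Case 2: no label $[r]$ occurs.} Then $\gamma_r\le\kappa\le K/2$ for all $r$. We claim that
$$\kappa=\max\big(|D|/2,\ \max_{r\in R}\gamma_r\big).$$
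This is clear if $k_+=0$ or $k_-=0$. Otherwise, by (C2), there is a member $x$ with label $+$ whose components are $\rho$-largest in all the slots of that label. Likewise there is a $\rho$-smallest member $y$ with label $-$. The pair $x,y$ is $r$-tight for some $r$. By Lemma~\ref{tight}(2), its components in $\mathcal B_r$ all equal some $c$ of weight in $W_L\varpi_r$.

Let $c'$ be a component in $\mathcal B_r$ of another member with label $+$. Then $c\le c'$ by Lemma~\ref{tight}(1), and $|c'|\le|c|$ by the choice of $x$. So $c'=c$. The same holds for the label $-$, with the inequalities reversed. By Lemma~\ref{tight}(3) the clique is $r$-tight, so $\kappa=\gamma_r$, and the claim follows.

\smallskip
Thus the numbers $K$, $D$ and $\gamma_r$ determine which case occurs, the node $r$ in Case~1, and $\kappa$. They therefore determine all the $k_\ell$. \qed

\section{Triangulations of weight polytopes}

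In this section we prove the two theorems of the Introduction.

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $w_\ell=\sum_a(\la_\ell,\al_a^\vee)\,e_{a,0}$. By Propositions~\ref{ordinary} and~\ref{exceptional}, all nodes are weakly quadratic. By Proposition~\ref{cayley}, $\C=\C((w_\ell))$ has a quadratic structure over the good sums, with some function $\varphi_\C$.

The set of lattice points of the Cayley sum is
$$\A=\{(\eps_\ell,\mu-\la_\ell)\mid 1\le\ell\le m,\ \mu\in\wt(\la_\ell)\}.$$
By Proposition~\ref{good}, taking good lifts identifies $\A$ with the set of good elements of $\C$. Declare two points compatible if the sum of their lifts is good and the lifts are compatible in $\C$. Let $\varphi=(H,\varphi_\C)$, where $H=\sum p\,v_{i,p}$. Condition (Q0) is clear.

Let $x,y$ be the lifts of two incompatible points, with labels $\ell,\ell'$. Suppose that $x+y$ is not good. By \eqref{add}, the good lift of its weight in $\chi^\sigma(w_\ell+w_{\ell'})$ is a sum of two good elements with labels $\ell,\ell'$. By Proposition~\ref{good}, it has smaller $H$. If $x+y$ is good, then (Q1) for $\C$ gives two elements with the same sum. They are good, and they preserve $H$ and lower $\varphi_\C$. This proves (Q1).

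By \eqref{pairwise}, the lifts of the members of a clique have a good sum. By Proposition~\ref{good}, this sum is determined by the sum of the clique. So (Q2) follows from (Q2) for $\C$, and $\A$ is quadratic.

Finally, $\A$ contains the points $(\eps_\ell,0)$. For each root $\beta$ there is $\mu\in W\la_1$ with $(\mu,\beta)>0$, and then $\mu-\beta\in\wt(\la_1)$. So $\Z\A=\Z^m\times Q$, and Lemma~\ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Apply Theorem~\ref{main2} to $\la=\theta$, for which $\wt(\theta)=\Phi\cup\{0\}$. The restriction of a quadratic triangulation to a face is again quadratic. So the vertices of a maximal simplex in $F_\al$ form an affine basis of the set of elements of $Q$ whose coefficient of $\al$ is $m_\al$. Hence they are a $\Z$-basis of the group generated by this set, which is $Q_\al$.
\end{proof}

\section{Concluding remarks}

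The triangulation depends on some choices, such as the node removed at each step and the numbering of the slots. On the facets of $\pol$ it has the flag and lattice properties of the triangulation by reduced subsets in \cite{Cel}, but we do not claim that the two coincide. Our argument does not treat the positive root polytope $\conv(\Phi^+\cup\{0\})$, for which the classical types are settled in \cite{OH}.

Since the triangulation of $\pol$ is unimodular, its $h$-polynomial is the numerator of the growth series of $Q$ with respect to the generating set $\Phi$. So this numerator, studied in \cite{Ard} for the classical types, is the $h$-polynomial of a flag ball in every type.

Theorem~\ref{main2} does not extend to all lattice polytopes whose edges are parallel to roots. Already in type $\mathrm A$, the base polytope of the Fano matroid has no quadratic triangulation \cite{BCLLM,DFMR}.

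\end{document}
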